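\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tile}[1]{\langle #1\rangle}

\begin{document}

\title{The complexity of the homeomorphism relation on rim-finite compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal orbit equivalence relation is Borel reducible to the homeomorphism relation of compacta which consist of one arc and a zero-dimensional set. These compacta have order at most two, and they can be chosen among the closed subsets of a fixed dendrite. Hence the classification of rim-finite compacta is as complex as the classification of all compacta, which answers questions of Krupski and Vejnar. We also obtain a dichotomy. The homeomorphism relation on the closed subsets of a nondegenerate hereditarily locally connected continuum $Y$ is Borel bireducible with the universal orbit equivalence relation if $Y$ contains a nowhere dense arc, and with the isomorphism of countable graphs otherwise.
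\end{abstract}

Keywords: Borel reduction, universal orbit equivalence relation, rim-finite compactum, dendrite, refinement monoid, Ketonen's theorem.

Mathematics Subject Classification 03E15, 54H05, 54F50 and 06E15.

\section{Introduction}

A classification problem can be viewed as an equivalence relation on a standard Borel space, and two such problems can be compared by means of \emph{Borel reductions}; see \cite{Gao}. When compact metrizable spaces are classified up to homeomorphism, two levels of complexity keep appearing:
\begin{itemize}[noitemsep]
\item the relation $E_{S_\infty}$, which has the complexity of the isomorphism of countable graphs,
\item the universal orbit equivalence relation $E_{G_\infty}$, which is strictly more complex.
\end{itemize}

The lower level is the complexity of zero-dimensional compacta \cite{CamerloGao}, of dendrites \cite{CDM}, of regular continua \cite{KV} and of absolute retracts in the plane \cite{DV}. Zielinski \cite{Zielinski} proved that the upper level is the complexity of all compacta. It was then reached by continua \cite{ChangGao}, by locally connected continua \cite{Ciesla} and by absolute retracts \cite{KV}. These four results use spaces of unbounded dimension. Several classes of small dimension were shown to lie strictly above $E_{S_\infty}$ without their exact complexity being found. Among them are plane compacta \cite{ChangGaoDim} and one-dimensional locally connected plane continua \cite{DV}.

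Rim-finite compacta form a particularly small class of this kind. Both the connected and the zero-dimensional members of the class are classifiable by countable structures. Krupski and Vejnar \cite{KV} showed that the whole class is not, by reducing to it the Borel equivalence relation $[0,1]^\N/c_0$. They asked whether $E_{G_\infty}$ is Borel reducible to rim-finite compacta, and whether it is even reducible to compacta of order at most two.

We answer both questions positively. In Theorem~\ref{main} we reduce $E_{G_\infty}$ to compacta which have a single nondegenerate component, this component being an arc. A compactum without nondegenerate components is zero-dimensional, so one arc accounts for the whole gap between $E_{S_\infty}$ and $E_{G_\infty}$. Our spaces are closed subsets of one dendrite (Theorem~\ref{classes}). In particular they are planar and one-dimensional, so the result also covers the questions on dimension raised in \cite{KV} and \cite{DV}. In Theorem~\ref{dichotomy} we determine the complexity of the closed subsets of every hereditarily locally connected continuum and of every dendroid.

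Let us describe the proof. As in \cite{KV}, we place a null sequence of small compacta next to an arc. There the small compacta are markers, which every homeomorphism has to preserve. Ours are zero-dimensional and they can be cut and reassembled. Using Ketonen's theorem \cite{Ketonen} and results of Dobbertin \cite{Dobbertin} and Wehrung \cite{Wehrung}, we show that the rules for reassembling can be prescribed by an arbitrary countable conical commutative monoid. We then encode a Polish metric space by a sequence of maps between finite metric spaces, stored near the end point $0$ of the arc. The rules permit a small perturbation of this sequence, but every perturbation emits a record which has to be carried to the other end point. A few records can be carried by local moves, while many cannot. It follows that two of our compacta are homeomorphic exactly when the two sequences are approximately intertwined in the sense of Elliott \cite{Elliott}, that is, when the metric spaces are isometric. The records are counted in a partially commutative group, in the spirit of diagram groups \cite{GubaSapir}.

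\section{Definitions and notations}

We write $I=[0,1]$, $Q=I^\N$, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A \emph{compactum} is a compact metrizable space, possibly empty. The symbol $\cong$ stands for homeomorphism, $\sqcup$ for the topological sum, and $2^Y$ for the hyperspace of nonempty closed subsets of a compactum $Y$. A compactum is \emph{rim-finite} if it has a base of open sets with finite boundaries. It has \emph{order at most two} if the boundaries can be chosen to have at most two points.

A \emph{Borel reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a Borel map $f$ such that $xEx'\iff f(x)Ff(x')$. Two relations are \emph{Borel bireducible} if each is Borel reducible to the other. We call a class of compacta \emph{universal} if there is a Borel reduction of $E_{G_\infty}$ to the homeomorphism relation on $2^Q$ with all values in this class. This is the largest possible complexity, since the homeomorphism relation on $2^Q$ is Borel reducible to $E_{G_\infty}$ \cite{Zielinski}.

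The proof of the main theorem relies on the following three facts. For a pseudometric $\rho$ on $\N$ we denote by $\widehat\rho$ the complete metric space which it determines.

\begin{fact}[\cite{GaoKechris}, see also {\cite[Chapter 14]{Gao}}]\label{GK}
The relation ``$\widehat\rho$ is isometric to $\widehat\sigma$'' on the Polish space of all pseudometrics on $\N$ is Borel bireducible with $E_{G_\infty}$.
\end{fact}

The second fact is Ketonen's theorem on countable Boolean algebras, translated by the Stone duality.

\begin{fact}[\cite{Ketonen}]\label{Ket}
For every countable commutative semigroup $N$ there are pairwise non-homeomorphic zero-dimensional compacta $L_m$, $m\in N$, such that $L_{m+n}\cong L_m\sqcup L_n$ for all $m,n\in N$.
\end{fact}

A \emph{graph group} is a group given by generators and by relations which say that certain pairs of distinct generators commute. The generators and their inverses are called \emph{letters}. Two letters are \emph{independent} if they come from one of these pairs. A word is \emph{reduced} if it has no subword $\lambda w\lambda^{-1}$ in which $\lambda$ is a letter and every letter of $w$ is independent of $\lambda$.

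\begin{fact}[\cite{Servatius,Green}]\label{graphgroup}
Two reduced words which represent the same element of a graph group differ by a sequence of transpositions of adjacent independent letters.
\end{fact}

All monoids are commutative. A monoid is \emph{conical} if $a+b=0$ implies $a=b=0$. It is a \emph{refinement monoid} if, whenever $a_1+a_2=b_1+b_2$, there are elements $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. A submonoid $M\subseteq N$ is \emph{unitary} if $a\in M$ and $a+c\in M$ imply $c\in M$, for every $c\in N$.

Let $Z$ be a compactum, let $(D_i)$ be a countable family of nonempty compacta, and let $p_i\in Z$. Denote by $D\cup\{\infty\}$ the one-point compactification of $D=\bigsqcup_i D_i$. The compactum
\[
(Z\times\{\infty\})\cup\bigcup_i\,(\{p_i\}\times D_i)\subseteq Z\times(D\cup\{\infty\})
\]
will be called the \emph{decoration} of $Z$ by the \emph{pieces} $D_i$ with \emph{positions} $p_i$. We regard $Z$ and the $D_i$ as its subsets. The pieces are clopen, and sending each piece to its position defines a retraction onto $Z$. A sequence of points outside $Z$ converges to $z\in Z$ if and only if it has only finitely many terms in each piece and its positions converge to $z$. If $Z$ and all the pieces are zero-dimensional, then so is the decoration.

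\section{Main results}

The goal of this section is Theorem~\ref{main}. We first realize monoids by zero-dimensional compacta (Proposition~\ref{realization}). Then we define the particular monoid that we need, and we verify the two directions of the reduction in Lemmas~\ref{forward} and~\ref{backward}. All our homeomorphisms will be obtained in the following way.

\begin{lemma}\label{gluing}
Let $X$ and $X'$ be decorations of the same compactum $Z$. Suppose that the pieces of $X$ and of $X'$ are partitioned into finite nonempty families $S_l$ and $S'_l$, $l\in\N$, respectively. Assume that $\bigcup S_l\cong\bigcup S'_l$ for every $l$, and that the diameter of the set of positions of the pieces in $S_l\cup S_l'$ tends to zero. Then $X\cong X'$.
\end{lemma}

\begin{proof}
The given homeomorphisms and the identity of $Z$ form a bijection $h\colon X\to X'$ which is continuous on $X\setminus Z$. Let $w_j\in X\setminus Z$ converge to $z\in Z$. The indices $l$ with $w_j\in\bigcup S_l$ tend to infinity and the positions of $w_j$ tend to $z$. The same then holds for $h(w_j)$, so $h(w_j)\to z$.
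\end{proof}

The next two lemmas are due to Wehrung \cite{Wehrung} and to Dobbertin \cite{Dobbertin}, respectively. We include short proofs.

\begin{lemma}\label{unitary}
Every countable conical monoid $M$ is a unitary submonoid of a countable conical refinement monoid.
\end{lemma}

\begin{proof}
Being a unitary submonoid is transitive and passes to unions of chains. By a countable iteration, it is therefore enough to refine one equation $a_1+a_2=b_1+b_2$ in a countable conical monoid $M'$ containing $M$ as a unitary submonoid. If one of the four terms is zero, a refinement exists in $M$. So assume that all of them are nonzero.

Let $F$ be the additive monoid of $2\times2$ matrices over $\N_0$ and put $\deg x=x_{11}+x_{22}-x_{12}-x_{21}$. A matrix has degree zero if and only if $x_{ij}=r_i+s_j$ for some $r_i,s_j\in\N_0$. These numbers are unique up to adding an integer to both $r_i$ and subtracting it from both $s_j$. Hence $\theta(x)=\sum r_ia_i+\sum s_jb_j$ is a well-defined homomorphism from the matrices of degree zero to $M$.

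Let $M'$ be the quotient of $M\times F$ by the equivalence relation generated by
\[
(m,x+y)\sim(m+\theta(y),x)\qquad(\deg y=0).
\]
It is a congruence. It preserves the degree of the second coordinate, and on pairs $(m,x)$ of degree zero it preserves $m+\theta(x)$. Thus $m\mapsto(m,0)$ identifies $M$ with the kernel of the homomorphism $\deg\colon M'\to\mathbb Z$, and such a kernel is unitary. The pair $(0,0)$ is equivalent only to itself, so $M'$ is conical. The classes of the four matrix units refine the equation.
\end{proof}

Let $N$ be a countable conical refinement monoid and let $Z$ be a zero-dimensional compactum. A \emph{V-measure} on $Z$ is a finitely additive $N$-valued function $\mu$ on the clopen subsets of $Z$ with two properties. First, $\mu(Y)=0$ if and only if $Y=\emptyset$. Second, whenever $\mu(Y)=a+b$, the set $Y$ splits into two clopen sets of measures $a$ and $b$. By the refinement property, V-measures on $Z$ and $Z'$ add up to a V-measure on $Z\sqcup Z'$.

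\begin{lemma}\label{Vmeasure}
For every $m\in N$ there is a zero-dimensional compactum $Z_m$ with a V-measure of total mass $m$. It is unique up to a measure-preserving homeomorphism.
\end{lemma}

\begin{proof}
Let $Z_0=\emptyset$. For $m\ne0$ we build an inverse sequence of finite sets whose points carry nonzero weights, starting with one point of weight $m$. Suppose that a subset of the current finite set has total weight $a+b$. By refinement, we can split each of its points into at most two points so that the new points fall into two groups of weights $a$ and $b$. Only countably many such tasks arise, so we can treat all of them, and the inverse limit then carries a V-measure.

Given two such spaces and a measure-preserving bijection between finite clopen partitions of them, any refinement of one partition can be matched by a refinement of the other. Uniqueness follows by going back and forth.
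\end{proof}

Ketonen's theorem says nothing about the clopen subsets of $L_m$ which do not belong to the family. The following strengthening controls all of them.

\begin{proposition}\label{realization}
Let $N$ be a countable conical refinement monoid. There are zero-dimensional compacta $K_m$, $m\in N$, nonempty for $m\neq0$, with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $K_{m+n}\cong K_m\sqcup K_n$ for all $m,n\in N$.
\item To every space $W$ homeomorphic to a clopen subset of some $K_m$ one can assign $\nu(W)\in N$, depending only on the homeomorphism type of $W$, so that $\nu(W\sqcup W')=\nu(W)+\nu(W')$ and $\nu(K_m)=m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the spaces $L_m$ from Fact~\ref{Ket}. If $L_m=\emptyset$, then $L_m\cong L_m\sqcup L_0\cong L_0$, so $m=0$. As $N$ is conical, we may redefine $L_0=\emptyset$ and keep the conclusion of Fact~\ref{Ket}.

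We first mark compacta by Cantor--Bendixson ranks. For a space $W$ let $W^{(k)}$ be its $k$-th derived set and let $W^{*}$ be its perfect kernel. For $k\in\N$ put
\[
\Lambda_k(W)=\Bigl(W^*\cap\overline{W^{(k)}\setminus W^*}\Bigr)\setminus\overline{W^{(k+1)}\setminus W^*}.
\]
Note that $\Lambda_k(O)=O\cap\Lambda_k(W)$ for every open set $O\subseteq W$.

Fix a Cantor set $\Delta$ and a point $e\in\Delta$. Given a nonempty zero-dimensional compactum $L$, choose a sequence $(l_i)$ in $L$ which clusters at every point of $L$. Let $T_k(L)$ be the decoration of $L\times\Delta$ by copies of the ordinal space $\omega^k+1$ with positions $(l_i,e)$, and let $T_k(\emptyset)=\emptyset$. For any other such sequence $(l'_i)$, a back-and-forth argument as in \cite[Proposition 1]{Zielinski} gives a permutation $\pi$ of $\N$ such that the distance between $l_i$ and $l'_{\pi(i)}$ tends to zero. By Lemma~\ref{gluing}, the homeomorphism type of $T_k(L)$ depends only on that of $L$. Consequently $T_k(L\sqcup L')\cong T_k(L)\sqcup T_k(L')$. The perfect kernel of $T_k(L)$ is $L\times\Delta$, and therefore
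\begin{equation}\label{marks}
\Lambda_k(T_k(L))=L\times\{e\},\qquad \Lambda_j(T_k(L))=\emptyset\quad\text{for }j\ne k.
\end{equation}

Let $K_0=\emptyset$. For $m\ne0$ take $(Z_m,\mu)$ from Lemma~\ref{Vmeasure}, and choose finite partitions $P_k$ of $Z_m$ into nonempty clopen sets, with meshes tending to zero. Let $K_m$ be the decoration of $Z_m$ by the pieces
\[
T_k(L_{\mu(Y)}),\qquad k\in\N,\ Y\in P_k,
\]
where the position of such a piece is any point of $Y$.

The homeomorphism type of $K_m$ does not depend on these choices. Indeed, let $(P'_k)$ be another sequence of partitions, and let $R_k$ be the finest partition which is coarser than both $P_k$ and $P'_k$. Any given clopen partition is eventually refined by both $P_k$ and $P'_k$, so the meshes of $R_k$ tend to zero. For $Y\in R_k$, in either decoration the pieces with index $k$ and with position in $Y$ have union homeomorphic to $T_k(L_{\mu(Y)})$. So Lemma~\ref{gluing} applies. Since $Z_m\sqcup Z_n$ with the sum of the two measures is a copy of $Z_{m+n}$, we obtain (i).

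Every point of $Z_m$ lies in the closure of $K_m^{(j)}\setminus K_m^*$ for all $j$, so it belongs to no $\Lambda_k(K_m)$. Let $W\subseteq K_m$ be clopen and put $Y=W\cap Z_m$. The set $W$ differs from the preimage of $Y$ under the retraction only within finitely many pieces. Also, $Y$ is a union of members of $P_k$ for large $k$. By \eqref{marks}, for all large $k$,
\[
\Lambda_k(W)\cong\bigsqcup_{Y'\in P_k,\ Y'\subseteq Y}L_{\mu(Y')}\cong L_{\mu(Y)}.
\]
Define $\nu(W)$ to be the unique $n\in N$ such that $\Lambda_k(W)\cong L_n$ for all large $k$. This is a topological invariant, it is additive, and $\nu(K_m)=m$.
\end{proof}

We now turn to metric spaces. An \emph{object} is a set $\{1,\dots,r\}$, $r\in\N_0$, with a rational-valued metric. An \emph{arrow} is a $1$-Lipschitz map between two specified objects. There are countably many arrows. For arrows $f,g$ with the same domain and the same codomain, let $d(f,g)$ be their uniform distance; it is $0$ if the domain is empty.

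A \emph{string} on an interval $[p,q)\subseteq\N_0$, where $p<q\le\infty$, is a sequence $u=(u_k)_{p\le k<q}$ of arrows in which the codomain of each arrow is the domain of the next one. If $q<\infty$, we write $\bar u=u_{q-1}\circ\dots\circ u_p$.

For a pseudometric $\rho$ on $\N$ and $k\in\N_0$, let $A^\rho_k$ be the set $\{1,\dots,k\}$ with the metric
\[
\rho_k(i,j)=2^{-k}\bigl(\lceil 2^k\rho(i,j)\rceil+1\bigr)\qquad(i\ne j).
\]
For distinct $i,j\le k$ we have
\begin{equation}\label{approx}
\rho(i,j)+2^{-k}\le\rho_k(i,j)\le\rho(i,j)+2^{1-k}.
\end{equation}
Hence the inclusions $A_k^\rho\to A^\rho_{k+1}$ are arrows. They form a string $x^\rho$ on $\N_0$, which depends on $\rho$ in a Borel way. Note that $A^\rho_0$ is empty.

A \emph{letter} is a pair $\lambda=(u,v)$ of distinct strings on the same finite interval $[n,n')$, such that $\bar u$ and $\bar v$ have the same domain and the same codomain, and
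\[
d(\bar u,\bar v)\le 4^{-n}.
\]
We call $[n,n')$ the \emph{support}, $n$ the \emph{height} and $4^{-n}$ the \emph{weight} of $\lambda$, and we put $\lambda^{-1}=(v,u)$. Let $G$ be the graph group with these letters in which two letters are independent exactly when their supports are disjoint. The weight of a word is the sum of the weights of its letters.

The letter $(u,v)$ \emph{applies} to a string whose restriction to $[n,n')$ is $u$, and it replaces this restriction by $v$. The result is again a string. A word is applied letter by letter, from left to right.

\begin{lemma}\label{words}
Suppose that a word $w$ applies to a finite string $z$ and transforms it into $z'$. Then $\bar z$ and $\bar z'$ have the same domain and the same codomain. Moreover, $d(\bar z,\bar z')$ is at most the weight of any word $w_1$ which equals $w$ in $G$.
\end{lemma}

\begin{proof}
Applying one letter preserves the domain and the codomain of the composition. Since arrows are $1$-Lipschitz, it changes the composition by at most the weight of the letter.

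Suppose that $w$ has a subword $\lambda w'\lambda^{-1}$ in which all letters of $w'$ are independent of $\lambda$. These letters neither read nor change the terms of the string in the support of $\lambda$. So after deleting $\lambda$ and $\lambda^{-1}$ we get a word which still transforms $z$ into $z'$. Thus we may assume that $w$ is reduced. The word $w_1$ can be made reduced by such deletions as well. By Fact~\ref{graphgroup}, the weight of $w$ is then at most the weight of $w_1$.
\end{proof}

Next we define our monoid. For $k\in\N_0$ and $0\le i<2^{k+1}$ put
\[
J_{k,i}=[\,i2^{-k-1},(i+1)2^{-k-1}).
\]
There are two kinds of \emph{sites}. The \emph{spine sites} are the numbers $k\in\N_0$; they all have position $0$. The \emph{cells} are the pairs $(k,i)$ as above. The cell $(k,i)$ has \emph{level} $k$ and position $\min J_{k,i}$, and it is called \emph{last} if $i=2^{k+1}-1$. For a letter $\lambda$ with support $[n,n')$ and for $0\le i<2^{n+1}$, consider the rectangle of cells
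\[
R(\lambda,i)=\{(k,j)\colon n\le k<n',\ J_{k,j}\subseteq J_{n,i}\}.
\]
There are three kinds of \emph{tiles}:
\begin{itemize}[noitemsep]
\item for a spine site $k$ and an arrow $f$, the \emph{spine tile} $\tile{k,f}$, which covers $k$ and has position $0$;
\item for a cell $c$, the \emph{blank tile} $\tile c$, which covers $c$ and has the position of $c$;
\item for $\lambda$ and $i$ as above, the \emph{letter tile} $\tile{\lambda,i}$, which covers $R(\lambda,i)$ and has position $\min J_{n,i}$.
\end{itemize}
A \emph{pattern} is a set of tiles in which no site is covered twice. We identify a finite pattern with the formal sum of its tiles. For a finite string $u$ we write $\tile u=\sum_k\tile{k,u_k}$, and for a finite set $R$ of cells we write $\tile R=\sum_{c\in R}\tile c$. For a string $z$ on $\N_0$ and a set $C$ of sites, $z[C]$ denotes the pattern formed by the tiles $\tile{k,z_k}$ for the spine sites $k\in C$ and by the blank tiles of the cells in $C$.

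Let $M$ be the monoid generated by the tiles, subject to the following relations. Here $\lambda=(u,v)$ is any letter, $n$ is its height, $\ell=2^{n+1}-1$ and $0\le i<\ell$.
\begin{align}
\tile u+\tile{R(\lambda,0)}&=\tile v+\tile{\lambda^{-1},0},\tag{R1}\label{R1}\\
\tile{R(\lambda,i)}+\tile{R(\lambda,i+1)}&=\tile{\lambda,i}+\tile{\lambda^{-1},i+1},\tag{R2}\label{R2}\\
\tile{R(\lambda,\ell)}&=\tile{\lambda,\ell}.\tag{R3}\label{R3}
\end{align}
Informally, \eqref{R1} applies a letter and leaves a record of it at the left end, \eqref{R2} creates or cancels two adjacent opposite records, and \eqref{R3} creates or erases a record at the right end.

The two sides of each relation are patterns covering the same nonempty set of sites. Hence two sums of tiles which are equal in $M$ cover each site the same number of times. In particular, $M$ is a countable conical monoid in which every tile is nonzero.

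The next lemma is the key estimate. If records cannot be erased at the right end, then there is room for only a few of them.

\begin{lemma}\label{capacity}
Let $z$ be a string on $\N_0$ and let $C$ be a finite set of sites whose spine sites form an interval $[p,q)$, $p<q$. Denote by $y$ the restriction of $z$ to $[p,q)$. Let $\gamma$ be a pattern equal to $z[C]$ in $M$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item The spine tiles of $\gamma$ form a string $y'$ on $[p,q)$, and $\bar y'$ has the same domain and the same codomain as $\bar y$.
\item If $C$ contains no last cell of level at least $p$, then $d(\bar y,\bar y')\le2^{2-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can pass from $z[C]$ to $\gamma$ in finitely many steps, each of which replaces one side of a relation by the other. All intermediate sums are patterns covering exactly $C$. Only the steps \eqref{R1} change the spine tiles. Such a step applies $\lambda$ if it goes from left to right, and it applies $\lambda^{-1}$ otherwise. So $y'$ is obtained from $y$ by applying a word $w$ whose letters have supports in $[p,q)$. This proves (a).

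For (b), call $J_{n,i}$ the interval of the letter tile $\tile{\lambda,i}$, where $n$ is the height of $\lambda$. We use the following observation.
\begin{itemize}
\item[($*$)] If the intervals of two letter tiles of a pattern intersect, then their letters are independent.
\end{itemize}
Indeed, the two intervals are nested. If $k$ belonged to both supports, then both tiles would cover the cells of level $k$ inside the smaller interval.

For a finite pattern $\beta$, consider its letter tiles whose letters have height at least $p$. Let $\Pi(\beta)\in G$ be the product of their letters in the order of increasing positions. By ($*$), ties do not matter. Let us see how the steps affect $\Pi$.

A step \eqref{R1} from left to right adds the tile $\tile{\lambda^{-1},0}$, where $\lambda$ has height at least $p$. This tile has position $0$, so $\Pi$ is multiplied by $\lambda^{-1}$ on the left. The opposite step multiplies $\Pi$ by $\lambda$ on the left.

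A step \eqref{R2} adds or removes the tiles $\tile{\lambda,i}$ and $\tile{\lambda^{-1},i+1}$. If the position of another letter tile lies between their positions, then its interval meets one of their intervals, so its letter commutes with $\lambda$ by ($*$). Hence $\Pi$ does not change.

A step \eqref{R3} involves the last cell whose level is the height of $\lambda$. By the assumption on $C$ this height is less than $p$, so again $\Pi$ does not change.

Thus the word applied so far, multiplied on the right by the current value of $\Pi$, is a constant element of $G$. At the beginning it is the unit, and so $w=\Pi(\gamma)^{-1}$ in $G$. The pattern $\gamma$ has at most $2^{n+1}$ letter tiles of height $n$, since each of them covers a cell of level $n$. By Lemma~\ref{words},
\[
d(\bar y,\bar y')\le\sum_{n\ge p}2^{n+1}4^{-n}=2^{2-p}.\qedhere
\]
\end{proof}

By Lemma~\ref{unitary}, fix a countable conical refinement monoid $N$ containing $M$ as a unitary submonoid. Take the spaces $K_m$ and the invariant $\nu$ from Proposition~\ref{realization}. If a pattern $\gamma$ covers all sites, let $X(\gamma)$ be the decoration of $I$ by the pieces $K_\tau$, $\tau\in\gamma$, where $K_\tau$ has the position of the tile $\tau$. For a string $z$ on $\N_0$ we write $X(z)=X(z[C])$, where $C$ is the set of all sites. Finally, put $X_\rho=X(x^\rho)$.

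In the next two proofs $\rho$ and $\sigma$ are pseudometrics on $\N$, and we use an alternating notation. For even $t$ we put $z^t=x^\rho$ and $A^t_k=A_k^\rho$. For odd $t$ we put $z^t=x^\sigma$ and $A^t_k=A_k^\sigma$. The letter $\iota$ denotes any of the inclusions $A^t_k\to A^t_{k'}$, $k\le k'$.

\begin{lemma}\label{forward}
If $\widehat\rho$ and $\widehat\sigma$ are isometric, then $X_\rho\cong X_\sigma$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\gamma$ be a pattern covering all sites. Let $\gamma'$ arise from $\gamma$ by using simultaneously a family of relations which involve pairwise disjoint sets of sites. We claim that $X(\gamma)\cong X(\gamma')$.

By Proposition~\ref{realization}(i), the two sides of a relation give homeomorphic unions of pieces. If the relation belongs to a letter of height $n$, then the positions of all its tiles lie in an interval of length $2^{-n}$. Such a relation involves a cell of level $n$, so the family has only finitely many members of each height. Matching each untouched piece with itself, we get the claim from Lemma~\ref{gluing}.

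\emph{Step 2.} Let $z'$ arise from a string $z$ on $\N_0$ by applying a family of letters with pairwise disjoint supports. We claim that $X(z)\cong X(z')$.

For every letter $\lambda$ of the family, use from left to right the relations \eqref{R1}, \eqref{R3}, and \eqref{R2} for all odd $i<\ell$. Since $\ell$ is odd, each rectangle $R(\lambda,i)$ is used exactly once. The spine tiles now form $z'$. The rectangle $R(\lambda,i)$ is covered by $\tile{\lambda^{-1},i}$ for even $i$ and by $\tile{\lambda,i}$ for odd $i$. Next, use from right to left the relations \eqref{R2} for the letter $\lambda^{-1}$ and all even $i<\ell$. This makes all cells blank again. Step 1 applies to each of the two rounds.

\emph{Step 3.} Let $\alpha\colon\widehat\rho\to\widehat\sigma$ be an isometry. Put $\alpha_t=\alpha$ for even $t$ and $\alpha_t=\alpha^{-1}$ for odd $t$. We choose $0=n_0<n_1<\cdots$ and arrows $\varphi_t\colon A^t_{n_t}\to A^{t+1}_{n_{t+1}}$ by induction.

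Given $n_t$, let $\varepsilon_t=4^{-n_t-1}$. For $1\le i\le n_t$ choose $\varphi_t(i)\in\N$ within distance $\varepsilon_t$ of $\alpha_t(i)$. Then choose $n_{t+1}>n_t$ larger than all these values and such that $2^{1-n_{t+1}}\le2\varepsilon_t$. Since $4\varepsilon_t\le2^{-n_t}$, the inequalities \eqref{approx} show that $\varphi_t$ is an arrow. They also give
\[
d(\varphi_{t+1}\varphi_t,\iota)\le\varepsilon_t+\varepsilon_{t+1}+2^{1-n_{t+2}}\le4^{-n_t}.
\]

Let $z$ be the string on $\N_0$ whose restriction to each $[n_t,n_{t+1})$ is $\varphi_t$ followed by identity arrows. By the last inequality, the restrictions of $z^t$ and $z$ to $[n_t,n_{t+2})$ are equal or form a letter. The same holds for the restrictions of $x^\sigma$ and $z$ to $[0,n_1)$, because both compositions are the empty map into $A^\sigma_{n_1}$. Step 2 with the intervals for even $t$ gives $X_\rho\cong X(z)$. Step 2 with $[0,n_1)$ and the intervals for odd $t$ gives $X_\sigma\cong X(z)$.
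\end{proof}

\begin{lemma}\label{backward}
If $X_\rho\cong X_\sigma$, then $\widehat\rho$ and $\widehat\sigma$ are isometric.
\end{lemma}

\begin{proof}
Let $h\colon X_\rho\to X_\sigma$ be a homeomorphism. The arc $I$ is the only nondegenerate component of either space, so $h(I)=I$. In both spaces the pieces correspond to the sites. For a site $s$ let $D_s\subseteq X_\rho$ and $D'_s\subseteq X_\sigma$ be its pieces, and for a finite set $C$ of sites let $D_C$ and $D'_C$ be the corresponding unions. Every compact open subset of $X_\sigma\setminus I$ is clopen in some $D'_C$, so $\nu$ is defined on it. We have
\[
\nu(h(D_C))=x^\rho[C],\qquad\nu(D'_C)=x^\sigma[C].
\]

\emph{Step 1.} Let $W\subseteq W'$ be compact open subsets of $X_\sigma\setminus I$ with $\nu(W)=z[C]$ and $\nu(W')=z'[C']$, for some strings $z,z'$ and finite sets $C,C'$. Then $C\subseteq C'$, and $\nu(W'\setminus W)$ is represented by a pattern covering exactly $C'\setminus C$.

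Indeed, $z[C]+\nu(W'\setminus W)=z'[C']$. Since $M$ is unitary in $N$, the element $\nu(W'\setminus W)$ belongs to $M$. Write it as a sum of tiles and compare the sites covered by the two sides.

\emph{Step 2.} Call sites $s$ and $s'$ \emph{neighbours} if $h(D_s)$ meets $D'_{s'}$ or $h(D_{s'})$ meets $D'_s$. By compactness, each site has finitely many neighbours. Given $s$, let $C'$ be the set of all $s'$ such that $h(D_s)$ meets $D'_{s'}$. Step 1 for $h(D_s)\subseteq D'_{C'}$ shows that $s\in C'$. So $h(D_s)$ meets $D'_s$ for every $s$. Each point of $I$ is the limit of the positions of a sequence of distinct sites, and therefore $h$ is the identity on $I$.

It follows that there are only finitely many pairs of neighbours whose positions differ by at least $1/4$. Otherwise we would find points $w_j$ such that $w_j$ and $h(w_j)$ converge to different points of $I$.

Let $\mathcal N(C)\supseteq C$ be the set of all neighbours of the members of $C$, and let $S$ be the set of all spine sites. Spine sites have position $0$ and last cells have positions at least $1/2$. Hence $\mathcal N^2(S)$ contains only finitely many last cells.

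\emph{Step 3.} We define integers $0=n_0<n_1<\cdots$ and finite sets $C_t$ of sites, starting with $C_0=\emptyset$. For $t\ge1$, choose $n_t>n_{t-1}$ larger than all spine sites in $\mathcal N(C_{t-1})$, and larger than the levels of all last cells in $\mathcal N^3(C_{t-1})\cup\mathcal N^2(S)$. Let $C_t$ consist of $\mathcal N(C_{t-1})$ and of the spine sites $k<n_t$. Then the spine sites of $C_t$ form the interval $[0,n_t)$. Moreover, $C_{t+2}\subseteq\mathcal N^3(C_{t-1})\cup\mathcal N^2(S)$ for $t\geq1$, and so
\begin{equation}\label{nolast}
C_{t+2}\text{ contains no last cell of level at least }n_t.
\end{equation}

From now on let $t\ge1$. Put $W_t=h(D_{C_t})$ for even $t$ and $W_t=D'_{C_t}$ for odd $t$. Then $\nu(W_t)=z^t[C_t]$, and $W_t\subseteq W_{t+1}$ because $\mathcal N(C_t)\subseteq C_{t+1}$. By Step 1, $\nu(W_{t+1}\setminus W_t)$ is represented by a pattern $\gamma_t$ covering exactly $C_{t+1}\setminus C_t$. The additivity of $\nu$ yields the following equalities in $M$:
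\begin{align}
z^t[C_t]+\gamma_t&=z^{t+1}[C_{t+1}],\label{eqone}\\
\gamma_t+\gamma_{t+1}&=z^t[C_{t+2}\setminus C_t].\label{eqtwo}
\end{align}
No cancellation is used in \eqref{eqtwo}. Both sides are equal to $\nu(W_{t+2}\setminus W_t)$, since $W_t$ and $W_{t+2}$ are unions of whole pieces of the same space.

By \eqref{eqone} and Lemma~\ref{capacity}(a), the spine tiles of $\gamma_t$ form a string on $[n_t,n_{t+1})$ whose composition is an arrow $\varphi_t\colon A^t_{n_t}\to A^{t+1}_{n_{t+1}}$. By \eqref{nolast}, \eqref{eqtwo} and Lemma~\ref{capacity}(b),
\begin{equation}\label{intertwine}
d(\varphi_{t+1}\varphi_t,\iota)\le\varepsilon_t,\qquad\text{where }\varepsilon_t=2^{2-n_t}.
\end{equation}

\emph{Step 4.} Put $\eta_t=\sum_{r\ge t}\varepsilon_r$, so that $\eta_t\to0$. Let $t$ be even and $i\le n_t$. Comparing $\varphi_t(i)$ and $\varphi_{t+2}(i)$ with $\varphi_{t+2}\varphi_{t+1}\varphi_t(i)$, we get from \eqref{intertwine} that
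\[
\sigma(\varphi_t(i),\varphi_{t+2}(i))\le\varepsilon_t+\varepsilon_{t+1}.
\]
So along even $t$ the points $\varphi_t(i)$ converge to some $\alpha(i)\in\widehat\sigma$, and $\sigma(\alpha(i),\varphi_t(i))\le\eta_t$. Since $\sigma(\varphi_t(i),\varphi_t(j))\le\rho_{n_t}(i,j)\to\rho(i,j)$, this defines a $1$-Lipschitz map $\alpha\colon\widehat\rho\to\widehat\sigma$. In the same way the odd $t$ give a $1$-Lipschitz map $\beta\colon\widehat\sigma\to\widehat\rho$.

For even $t$ and $i\le n_t$, passing through $\beta\varphi_t(i)$ and $\varphi_{t+1}\varphi_t(i)$ gives
\[
\rho(\beta\alpha(i),i)\le\eta_t+\eta_{t+1}+\varepsilon_t.
\]
Hence $\beta\alpha$ is the identity, and by symmetry so is $\alpha\beta$. Thus $\alpha$ is a surjective isometry.
\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a compactum containing an arc $I$. Suppose that every neighbourhood of every point of $I$ contains uncountably many points of $Y\setminus I$. Then there is a Borel reduction of $E_{G_\infty}$ to the homeomorphism relation on $2^Y$ such that each of its values $X$ contains $I$, has order at most two, and has $X\setminus I$ zero-dimensional.
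\end{theorem}

\begin{proof}
Identify $I$ with $[0,1]$ and enumerate the sites as $s_1,s_2,\dots$. By the assumption, we can choose inductively pairwise disjoint Cantor sets $\Delta_j\subseteq Y\setminus I$ such that $\Delta_j$ lies within distance $1/j$ of the position of $s_j$. For every spine tile or blank tile $\tau$ covering $s_j$, fix a copy of $K_\tau$ in $\Delta_j$. For a string $z$ on $\N_0$, let $\Phi(z)$ be the union of $I$ and of these copies for all tiles used in $X(z)$.

The natural bijection $X(z)\to\Phi(z)$ is continuous, so $\Phi(z)$ is a closed copy of $X(z)$ in $Y$. The map $\Phi$ is continuous for the product of the discrete topologies on arrows, since the diameters of $\Delta_j$ tend to zero. By Lemmas~\ref{forward} and~\ref{backward}, the map $\rho\mapsto\Phi(x^\rho)$ is a Borel reduction of the isometry relation to the homeomorphism relation. It remains to apply Fact~\ref{GK} and to check the properties of $X(z)$.

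The set $X(z)\setminus I$ is a topological sum of zero-dimensional compacta, so its points have small clopen neighbourhoods in $X(z)$. A point of $I$ has a base of neighbourhoods of the following form: take a relatively open interval $J\subseteq I$ together with all but finitely many of the pieces whose positions lie in $J$. The boundary of such a set consists of at most two end points of $J$.
\end{proof}

\begin{theorem}\label{classes}
Compacta of order at most two form a universal class, and hence so do rim-finite compacta. Moreover, there is a dendrite $Y$ in the plane such that the homeomorphism relation on $2^Y$ is Borel bireducible with $E_{G_\infty}$.
\end{theorem}

\begin{proof}
Let $(q_j)$ be a one-to-one dense sequence in $I$. Apply Theorem~\ref{main} to the dendrite $Y=(I\times\{0\})\cup\bigcup_j(\{q_j\}\times[0,1/j])$.
\end{proof}

\section{Auxiliary results and questions}

For many continua, Theorem~\ref{main} describes the only obstacle to classifying their closed subsets by countable structures. The assumption of the next theorem is satisfied by all nondegenerate hereditarily locally connected continua and dendroids.

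\begin{theorem}\label{dichotomy}
Let $Y$ be a nondegenerate continuum in which every nondegenerate subcontinuum contains an arc. The homeomorphism relation on $2^Y$ is Borel bireducible with $E_{G_\infty}$ if $Y$ contains a nowhere dense arc, and with $E_{S_\infty}$ otherwise.
\end{theorem}

\begin{proof}
Nonempty open subsets of $Y$ are uncountable, so in the first case Theorem~\ref{main} applies. Suppose that every arc has nonempty interior in $Y$. As $Y$ contains a Cantor set, $E_{S_\infty}$ is reducible to our relation by \cite{CamerloGao}. We have to classify the sets $X\in2^Y$ by countable structures.

Let $U_X$ be the set of points which have an open neighbourhood in $X$ homeomorphic to $\R$, and let $V_X=X\setminus U_X$. Every nondegenerate subcontinuum of $X$ contains an arc, and hence it meets $U_X$. So $V_X$ is a zero-dimensional compactum.

The components of $U_X$ are open in $X$, and each is a line or a circle. They form a null family, since otherwise the closures of a sequence of distinct components would converge to a nondegenerate subcontinuum of $V_X$. Each end of a line accumulates on a subcontinuum of $V_X$, that is, on one point. Let $\mathcal E_X$ be the family of closures of the components of $U_X$. A compact set $F\subseteq X$ belongs to $\mathcal E_X$ if and only if the pair $(F,F\cap V_X)$ is one of three kinds: an arc with its end points, a circle with one point, or a circle with the empty set. Let $W_X$ be the union of $V_X$ and of the circles of the third kind. It is compact.

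Assign to $X$ the countable structure with two sorts, namely the clopen subsets of $W_X$ and the members of $\mathcal E_X$. Its relations are the inclusion of clopen sets, the three kinds, and the relation $F\cap C\ne\emptyset$ between $F\in\mathcal E_X$ and a clopen set $C$. Homeomorphic sets get isomorphic structures.

Conversely, suppose that the structures of $X$ and $X'$ are isomorphic. By the Stone duality we get a homeomorphism between the spaces of components of $W_X$ and $W_{X'}$. We also get a bijection $F\mapsto F'$ of $\mathcal E_X$ onto $\mathcal E_{X'}$ which preserves the kinds, and such that the components meeting $F$ correspond to those meeting $F'$. The circles of the third kind are clopen and form null families, so the homeomorphism lifts to a homeomorphism $g\colon W_X\to W_{X'}$. Extend $g$ over each $F$ of the first two kinds by a homeomorphism onto $F'$. The extension is a bijection of $X$ onto $X'$, and it is continuous because $\mathcal E_X$ and $\mathcal E_{X'}$ are null families.

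It remains to see that the assignment is Borel. In any compactum, the pairs of closed sets $L\subseteq K$ of a fixed homeomorphism type form a Borel set. Indeed, after embedding the compactum as a $Z$-set in $Q$, such a set is the trace of an orbit of the homeomorphism group of $Q$ \cite[Theorem 5.3.7]{vanMill}, and orbits are Borel \cite[Theorem 15.14]{Kechris}.

Fix a countable base $\mathcal B$ of $Y$ which contains $\emptyset$ and is closed under finite unions. For $O\in\mathcal B$ we have $X\cap O\subseteq U_X$ if and only if $X\cap O$ is a one-dimensional manifold without boundary, possibly empty. There are only countably many homeomorphism types of such manifolds. Applying the previous paragraph to the pair $\{\infty\}\subseteq(X\cap O)\cup\{\infty\}$ in the one-point compactification of $O$, we see that this condition on $X$ is Borel. Hence $V_X$ is a Borel function of $X$.

It follows that $\{(X,F)\colon F\in\mathcal E_X\}$ is a Borel set with countable sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, the families $\mathcal E_X$ can be enumerated in a Borel way, and so $W_X$ is a Borel function of $X$. The clopen subsets of $W_X$ are the sets $W_X\cap\overline O$, where $O\in\mathcal B$ and $W_X\cap\overline O\subseteq O$. After removing repetitions and adding an infinite dummy sort, we obtain a Borel map into the space of structures on $\N$.
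\end{proof}

For example, the closed subsets of the Wa\.zewski dendrite and those of the Sierpi\'nski triangle form universal classes, although the subcontinua of both spaces are classifiable by countable structures \cite{KV}.

Our construction uses the linear order of the arc in Lemma~\ref{capacity}, and the spaces it produces are disconnected. We do not know the answers to the following questions.

\begin{question}
Can the arc in Theorem~\ref{main} be replaced by an arbitrary nondegenerate continuum, if the conclusion on the order is dropped? Is there a continuum $Y$ for which the homeomorphism relation on $2^Y$ lies strictly between $E_{S_\infty}$ and $E_{G_\infty}$?
\end{question}

\begin{question}
Are hereditarily locally connected continua classifiable by countable structures? Do arc-like continua form a universal class?
\end{question}

\end{document}
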